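\documentclass[11pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\F}{\mathsf{F}}
\newcommand{\B}{\mathsf{B}}

\begin{document}

\title[Random pseudo-triangulations]{Flat chains, non-crossing matchings, and the hardness of sampling pseudo-triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{pseudo-triangulations, associahedra, approximate counting, mixing time}

\begin{abstract}
We show that it is NP-hard to approximate the number of pointed pseudo-triangulations of a planar $n$-point set, even within a factor of $2^{n^{1-\varepsilon}}$, and that they cannot be sampled almost uniformly in polynomial time unless $\mathrm{NP}=\mathrm{RP}$. We also prove, with no complexity assumption, that the flip walk can take exponential time to mix. The same results hold for arbitrary pseudo-triangulations.
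\end{abstract}

\maketitle

\section{Introduction}

When a family of geometric objects forms the vertex set of a polytope, a natural way to generate a random member is to walk along the edges of the polytope. The classical case is the associahedron, whose vertices are the triangulations of a convex polygon. There the walk mixes in polynomial time, by theorems of McShine and Tetali \cite{MT} and of Molloy, Reed and Steiger \cite{MRS}.

For an arbitrary planar point set, much of this structure is inherited by the \emph{pointed pseudo-triangulations}. Each of their interior edges can be flipped. The flip graph is the graph of a simple polytope generalizing the associahedron \cite{RSS03}, and it has diameter $O(n\log n)$ \cite{Bereg}. The set of all pseudo-triangulations, pointed or not, is also the vertex set of a simple polytope \cite{OS}. One may therefore ask whether these objects can be sampled and approximately counted in polynomial time, by flips or by any other means. We answer this question in the negative. Point sets are in general position, with rational coordinates written in binary.

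\begin{theorem}\label{thmA}
For every $\varepsilon>0$, it is NP-hard to approximate the number of pointed pseudo-triangulations of an $n$-point set within a factor of $2^{n^{1-\varepsilon}}$. Unless $\mathrm{NP}=\mathrm{RP}$, no polynomial-time randomized algorithm samples them within total variation distance $1/2$ of the uniform distribution. Both statements also hold for the set of all pseudo-triangulations.
\end{theorem}

For local Markov chains the obstruction is unconditional.

\begin{theorem}\label{thmB}
There are constants $c>0$ and $N_0$ such that, for every large multiple $n$ of $N_0$, there is an $n$-point set on which the flip walk on pointed pseudo-triangulations has mixing time at least $e^{cn}$. The same bound holds for every Markov chain with uniform stationary distribution that removes at most $cn/\log n$ edges per step. Both statements also hold for the set of all pseudo-triangulations.
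\end{theorem}

Exact counting algorithms for pseudo-triangulations were developed in \cite{ARSS,BKPS}, but we know of no earlier hardness result or slow mixing example. The closest result is Eppstein's theorem that counting the triangulations of a polygon with holes is \#P-complete \cite{Epp}. Like Eppstein, we replace each segment of a hard non-crossing problem by a gadget with exponentially many completions; this kind of amplification goes back to \cite{JVV}. Sampling questions for non-crossing spanning trees of general point sets are raised in \cite{AFFGJW}.

A point set has no polygon boundary to keep gadgets apart, so we must control the interactions between all pairs of gadgets. Our gadgets are small, flat convex chains. Aichholzer, Orden, Santos and Speckmann \cite{AOSS} showed that two such chains bulging towards each other have $12^n$ pointed pseudo-triangulations, up to a polynomial factor. We prove a weighted upper bound for any arrangement of flat chains. In the arrangements that we use, it shows that the rate $12$ is attained exactly when the chains can be paired off, without crossings, into pairs that bulge towards each other.

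Section 2 defines the point sets and describes their local geometry. Section 3 proves the upper bound and relates the count to non-crossing matchings. Section 4 encodes satisfiability in such matchings and proves the two theorems.

\section{Configurations of flat chains}

Graphs on point sets are drawn with straight edges. A vertex is \emph{pointed} if its edges lie on one side of some line through it. A \emph{pseudo-triangulation} of an $n$-point set $P$ is a subdivision of its convex hull, with vertex set $P$, into simple polygons that each have exactly three convex angles. It is \emph{pointed} if all its vertices are. We use two standard facts \cite[Section 2]{RSS08}.
\begin{itemize}
\item[(P1)] The pseudo-triangulations are the non-crossing graphs on $P$ that are maximal among non-crossing graphs with the same set of non-pointed vertices.
\item[(P2)] A pseudo-triangulation with $\nu$ non-pointed vertices has $2n-3+\nu$ edges.
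\end{itemize}

We treat the two classes together. Throughout, either $\Omega(P)$ is the set of pointed pseudo-triangulations and $\gamma=1$, or $\Omega(P)$ is the set of all pseudo-triangulations and $\gamma=2$. Put
\[
\beta=4(1+2\gamma),
\]
so that $\beta=12$ or $\beta=20$ respectively. Constants in $O(\cdot)$ are absolute unless stated otherwise.

\subsection{Sites and chains}

\begin{definition}
A \emph{configuration} consists of $N\geq 2$ points $c_1,\ldots,c_N$, called \emph{sites}, no three of them collinear, and a directed line $\ell_i$ through each $c_i$ that contains no other site. The site $c_j$ is \emph{in front of} $c_i$ if it lies to the right of $\ell_i$, and \emph{behind} $c_i$ if it lies to the left. Two sites \emph{face each other} if each is in front of the other.
\end{definition}

Let $u_i$ be a direction vector of $\ell_i$, and let $u_i^\perp$ be its counterclockwise rotation by a right angle. For $m\geq2$ and small $t>0$, replace $c_i$ by the \emph{chain} $P_i$ of points
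\[
p_{i,a}=c_i+ta\,u_i+t^2a^2\,u_i^\perp,\qquad a=1,\ldots,m.
\]
For all sufficiently small $t$ the following conditions hold.
\begin{itemize}
\item[(O1)] If $a<b<c$, the triple $(p_{i,a},p_{i,b},p_{i,c})$ is counterclockwise.
\item[(O2)] If $a<b$ and $j\neq i$, then $P_j$ lies to the right of the directed line $p_{i,a}p_{i,b}$ when $c_j$ is in front of $c_i$, and to its left when $c_j$ is behind $c_i$.
\item[(O3)] Three points of three different chains have the same orientation as their sites.
\end{itemize}
For such $t$ we call $P=P_1\cup\cdots\cup P_N$ the \emph{$m$-inflation} of the configuration. It has $n=Nm$ points, in general position. Each orientation determinant is a polynomial of bounded degree in $t$. Hence, for a rational configuration, a suitable rational $t$ can be computed in time polynomial in $m$ and the size of the configuration.

\begin{example}\label{double}
If $c_i$ and $c_j$ face each other, then $P_i\cup P_j$ is the \emph{double chain} with $m$ points on each side. By \cite{AOSS}, it has $12^{2m}$ pointed pseudo-triangulations and $20^{2m}$ pseudo-triangulations, up to factors polynomial in $m$. Thus $|\Omega(P_i\cup P_j)|\geq m^{-O(1)}\beta^{2m}$.
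\end{example}

\subsection{Chords and bundles}

Let $G$ be a non-crossing graph on $P$. An edge within one chain is a \emph{chord}. It is a \emph{forward} chord at its end of smaller index, and a \emph{backward} chord at its other end. The edges between two given chains, if there are any, form a \emph{bundle}. The \emph{site graph} $\Gamma(G)$ has an edge $c_ic_j$ for each bundle between $P_i$ and $P_j$.

At its end in $P_i$, an edge to $P_j$ is a \emph{front} edge if $c_j$ is in front of $c_i$, and a \emph{rear} edge otherwise. We use the same terms for bundles. A point with a front edge is a \emph{front point}, and a point with a rear edge is a \emph{rear point}. A point may be both.

\begin{lemma}\label{local}
Let $G$ be a non-crossing graph on $P$.
\begin{enumerate}
\item The site graph is non-crossing. In particular, there are at most $3N$ bundles.
\item No two chords of a chain interleave. If $p_{i,b}$ is a rear point, there is no chord $p_{i,a}p_{i,c}$ with $a<b<c$.
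\item For each pair $i\neq j$ there is a sign $\sigma$ such that the segments $p_{i,a}p_{j,b}$ and $p_{i,a'}p_{j,b'}$ cross whenever $\sigma(a-a')(b-b')>0$.
\item Given two front bundles at $P_i$, all the indices in $P_i$ used by one of them are less than or equal to all those used by the other. The same holds for two rear bundles.
\item Suppose that $p\in P_i$ is pointed and has a front edge to $P_j$. Then $p$ does not have both a forward and a backward chord. If $p$ also has a rear edge to $P_k$, then it has no backward chord when $(c_i,c_j,c_k)$ is counterclockwise, and no forward chord when this triple is clockwise.
\end{enumerate}
\end{lemma}

\begin{proof}
Two segments with distinct ends cross exactly when the line through each separates the ends of the other. So (1) follows from (O3), and the first part of (2) from (O1). Let $p_{i,b}w$ be a rear edge and let $a<b<c$. The point $p_{i,b}$ is to the right of $p_{i,a}p_{i,c}$ and $w$ is to its left. By (O2), the line $p_{i,b}w$ separates $p_{i,a}$ from $p_{i,c}$. This proves (2).

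By (O2), the side of the line $p_{i,a}p_{j,b}$ containing $p_{i,a'}$ is determined by the sign of $a'-a$, and changes with it. The same is true of $p_{j,b'}$ and $b'-b$. The line therefore separates these two points exactly when $(a-a')(b-b')$ has a certain sign. This condition is symmetric in the two segments, which proves (3).

For (4), let the bundles go to $P_j$ and $P_k$, with $(c_i,c_j,c_k)$ counterclockwise. Take edges $pw$ and $p'w'$, with distinct $p,p'\in P_i$, $w\in P_j$ and $w'\in P_k$. By (O3), $w'$ is to the left of $pw$ and $w$ is to the right of $p'w'$. So the edges cross if $w$ and $w'$ are both to the left of the directed line $pp'$. By (O2), this happens for one of the two possible orders of $p$ and $p'$ along $P_i$, and that order does not depend on the edges chosen.

For (5), let $s,r,f,b$ denote the vectors from $p$ along a front edge, a rear edge, a forward chord and a backward chord, whenever these exist. By (O1) and (O2), the determinants
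\[
\det(s,f),\quad \det(f,b),\quad \det(b,s),\quad \det(f,r),\quad \det(r,b)
\]
are positive. By (O3), $\det(s,r)$ is positive exactly when $(c_i,c_j,c_k)$ is counterclockwise. Three vectors whose cyclically consecutive determinants are all positive do not lie in a half-plane. Apply this to $(s,f,b)$, to $(s,r,b)$ in the counterclockwise case, and to $(s,f,r)$ in the clockwise case.
\end{proof}

\section{Connection with non-crossing matchings}

We will cut a pseudo-triangulation into $O(N)$ non-crossing alternating forests. Trees of this kind were studied in \cite{GGP}, and they occur in the one-dimensional analogue of pointed pseudo-triangulations in \cite{RSS03}.

\subsection{Arc diagrams}

\begin{definition}
A \emph{word} is a sequence of letters $\F$ and $\B$ that begins with $\F$ and ends with $\B$. An \emph{arc} joins an $\F$ to a later $\B$. Arcs $(a,c)$ and $(b,d)$ \emph{interleave} if their positions satisfy $a<b<c<d$. A \emph{diagram} on a word is a set of arcs, no two of which interleave.
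\end{definition}

The recursion in the next proof is the relation $DE=D+E$ familiar from the exclusion process \cite{DEHP}.

\begin{lemma}\label{arcs}
Let $W$ be a word with $f$ letters $\F$ and $b$ letters $\B$. Every diagram on $W$ has fewer than $f+b$ arcs. Moreover, for $0<q<1$,
\begin{equation}\label{weight}
\sum_D q^{-\deg D}\leq q^{-f}(1-q)^{-b},
\end{equation}
where $D$ ranges over the inclusion-maximal diagrams on $W$, and $\deg D$ is the number of arcs at the last letter.
\end{lemma}

\begin{proof}
If a diagram contained a cycle, the two arcs of the cycle adjacent to its shortest arc would interleave. So every diagram is a forest, which gives the first claim.

We prove \eqref{weight} by induction on the length of $W$. Suppose first that $W=\F\,\B^{b-1}\F^{f-1}\B$. No two possible arcs interleave, so there is just one maximal diagram. It has $\deg D=f$, and \eqref{weight} holds.

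Otherwise $W$ contains two consecutive letters $\F\B$, neither of which is its first or last letter. The arc between them interleaves with nothing, so it belongs to every maximal diagram. At least one of its ends has no other arc, since further arcs at both ends would interleave. Delete such an end together with the arc. The result is a maximal diagram on the shorter word, with the same degree. Together with the choice of the deleted letter, it determines the original diagram. By induction, the sum in \eqref{weight} is at most
\[
q^{-(f-1)}(1-q)^{-b}+q^{-f}(1-q)^{-(b-1)}=q^{-f}(1-q)^{-b}.\qedhere
\]
\end{proof}

Reversing the word and exchanging the two letters gives a mirror version of \eqref{weight}. In it the degree is taken at the first letter, and $f$ and $b$ are exchanged.

\subsection{The upper bound}

Both theorems rest on the following estimate.

\begin{proposition}\label{upper}
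Let $P$ be the $m$-inflation of a configuration, let $\Gamma$ be a graph on the sites, and let $q,x_1,\ldots,x_N\in[1/4,3/4]$. Put $x_{ij}=x_i$ if $c_j$ is in front of $c_i$, and $x_{ij}=q$ otherwise. Suppose that
\begin{equation}\label{prices}
x_{ij}+x_{ji}\leq 1\qquad\text{for every edge $c_ic_j$ of $\Gamma$.}
\end{equation}
Then the number of $T\in\Omega(P)$ that can be turned into a graph with site graph $\Gamma$ by deleting at most $d$ edges is at most
\[
n^{O(N+d)}\prod_{i=1}^N\left(\frac{1+\gamma/x_i}{q(1-q)}\right)^{m}.
\]
\end{proposition}

\begin{proof}
For each such $T$, fix a subgraph $G$ with $\Gamma(G)=\Gamma$ that omits at most $d$ edges. Each $G$ comes from at most $n^{O(d)}$ choices of $T$, so it suffices to count the graphs $G$. Below, ``pointed'' refers to $T$, and all other terms refer to $G$. Let $\nu$ be the number of non-pointed vertices.

\smallskip
\emph{Step 1: cutting the chains.}
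Call a point \emph{special} if it is the first or the last point of its chain used by some bundle. A \emph{run} is a maximal interval of non-special points of a chain. By Lemma \ref{local}(4), all front edges at the points of a run belong to one bundle, and so do all rear edges.

The \emph{cut points} are the two ends of each chain, the special rear points, and the first rear point of each run that has one. A point is \emph{marked} if it is special or a cut point. There are $O(N)$ marked points. There are also only $O(N)$ incidences between marked points and bundles, because a point lies strictly between the first and last points of at most one front bundle and one rear bundle.

A \emph{block} is an interval of a chain between two consecutive cut points, including both of them. By Lemma \ref{local}(2), every chord lies in a block. The rear points in the interior of a block are unmarked, and they all lie in one run. Call the block \emph{backward} if it has such points and their run has a front bundle to $P_j$ and a rear bundle to $P_k$ with $(c_i,c_j,c_k)$ clockwise, where $P_i$ is the chain of the block. Call it \emph{forward} otherwise.

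\smallskip
\emph{Step 2: the words.}
To each block we assign a word and a diagram. Write $\F$ for its first point, $\B\F$ for each interior point in order, and $\B$ for its last point. Represent each chord by the arc from the $\F$ of its earlier end to the $\B$ of its later end. Then add one \emph{auxiliary} letter, as follows.
\begin{itemize}
\item For a forward block, append a $\B$, and join it to the $\F$ of every interior rear point.
\item For a backward block, prepend an $\F$, and join it to the $\B$ of every interior rear point.
\end{itemize}
By Lemma \ref{local}(2), these arcs form a diagram. By Lemma \ref{local}(5), an unmarked pointed front point has arcs at no more than one of its two letters. For each such point, delete one letter that has no arcs.

To each bundle we also assign a word and a diagram. Write an $\F$ for each point that it uses in one chain, followed by a $\B$ for each point that it uses in the other. By Lemma \ref{local}(3), we can list each of the two sets in increasing or decreasing order, depending only on the two sites, so that the edges of the bundle form a diagram.

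\smallskip
\emph{Step 3: the diagrams are nearly maximal.}
Let $\rho$ be the number of unmarked rear points. This is also the number of arcs at auxiliary letters. By (P2), the total number of arcs in all the diagrams is at least
\[
2n-3+\nu-d+\rho.
\]
Consider an unmarked point, and ignore for the moment its letter in a rear bundle, if it has one. It contributes three letters if it is a non-pointed front point, and two letters otherwise. The marked points and the auxiliary letters contribute $O(N)$ letters. The total number of letters is therefore at most
\[
2n+\nu+\rho+O(N).
\]
Extend each diagram to a maximal one. By the first claim of Lemma \ref{arcs}, this adds only $O(N+d)$ arcs in total. There are $O(n)$ arcs altogether, so the added ones can be specified in $n^{O(N+d)}$ ways.

\smallskip
\emph{Step 4: counting.}
The graph $G$ can be recovered from the following data, chosen in order.
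\begin{enumerate}
\item[(a)] The first and last points of every bundle in both its chains, the cut points, the incidences between marked points and bundles, and the type of each block. There are $n^{O(N)}$ choices.
\item[(b)] For each unmarked point, whether it is a front point, and its letters in the word of its block. These are $\B\F$ if it is not a front point. For a front point they are $\B$ or $\F$, or also $\B\F$ when $\gamma=2$.
\item[(c)] The maximal diagram of each block, and its added arcs.
\item[(d)] The maximal diagram of each bundle, and its added arcs.
\end{enumerate}
Indeed, (a) and (b) determine the words of the blocks, and (c) determines the chords and the unmarked rear points. An unmarked front point belongs to the unique front bundle whose first and last points enclose it, and likewise for rear points. So (a)--(c) determine the words of the bundles, and (d) determines their edges.

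Suppose that a bundle uses $k$ points of $P_i$ and $k'$ points of $P_j$. By Lemma \ref{arcs} and \eqref{prices}, its word has at most $x_{ij}^{-k}x_{ji}^{-k'}$ maximal diagrams. Let $k_i$ be the number of unmarked front points of $P_i$. Since each letter of a marked point contributes a factor of at most $4$, the number of choices in (d) is at most
\[
n^{O(N+d)}\,q^{-\rho}\prod_i x_i^{-k_i}.
\]

Next we sum over (c). The number $\rho$ is at most the total degree of the auxiliary letters in the maximal diagrams of the blocks. We may therefore apply \eqref{weight} to each forward block, and its mirror version to each backward block. Up to a factor $n^{O(N+d)}$, the sum of $q^{-\rho}$ is bounded by a product of one weight for each letter of each block. Within a block, one kind of letter has weight $1/q$ and the other has weight $1/(1-q)$.

Finally we sum over (b). The pair $\B\F$ has weight
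\[
g=\frac1{q(1-q)}=\frac1q+\frac1{1-q},
\]
which is also the sum of the weights of the single letters $\B$ and $\F$. An unmarked point of $P_i$ thus contributes $g$ when it is not a front point, and a total of $\gamma g/x_i$ when it is. All remaining letters contribute $4^{O(N)}$. Since $P_i$ has at most $m$ unmarked points, the bound follows.
\end{proof}

\subsection{Facing matchings}

\begin{definition}
A configuration is \emph{balanced} if its sites can be split into two classes $L$ and $R$ of equal size such that no two sites of $L$ face each other. A \emph{facing matching} is a non-crossing perfect matching of the sites in which every matched pair of sites face each other.
\end{definition}

In a balanced configuration, every edge of a facing matching joins $L$ to $R$.

\begin{proposition}\label{gap}
There is an absolute constant $\kappa>0$ such that the following holds for the $m$-inflation $P$ of every balanced configuration.
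\begin{enumerate}
\item If $M$ is a facing matching, then at least $n^{-O(N)}\beta^n$ elements $T\in\Omega(P)$ satisfy $M\subseteq\Gamma(T)$.
\item At most $n^{O(N+d)}e^{-\kappa m/N}\beta^n$ elements of $\Omega(P)$ can be turned, by deleting at most $d$ edges, into a graph whose site graph contains no facing matching.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) For each edge $c_ic_j$ of $M$, choose an element of $\Omega(P_i\cup P_j)$. By Example \ref{double}, there are at least $n^{-O(N)}\beta^n$ choices. By (O2) and (O3), the union of the chosen graphs is non-crossing. By (P1), it extends to a pseudo-triangulation $T$ with the same non-pointed vertices. By (P1) again, the restriction of $T$ to each $P_i\cup P_j$ is the chosen graph. Different choices therefore give different elements of $\Omega(P)$. Each chosen graph is connected, so $M\subseteq\Gamma(T)$.

(2) There are $n^{O(N)}$ non-crossing graphs on the sites. Fix one, $\Gamma$, that contains no facing matching. Apply Hall's theorem to the edges of $\Gamma$ between $L$ and $R$ whose ends face each other. It gives a set $I\subseteq L$ whose set $J\subseteq R$ of neighbours along these edges has $|J|<|I|$. For $0<\eta\leq1/4$, put
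\[
q=\tfrac12-\eta,\qquad
x_i=\begin{cases}
\tfrac12+\eta&\text{if } c_i\in I,\\
\tfrac12-\eta&\text{if } c_i\in J,\\
\tfrac12&\text{otherwise.}
\end{cases}
\]
To check \eqref{prices}, let $c_ic_j$ be an edge of $\Gamma$ with $x_{ij}>1/2$. Then $c_i\in I$, and $c_j$ is in front of $c_i$. Either $c_i$ is behind $c_j$, or the two sites face each other and $c_j\in J$. In both cases $x_{ji}=1/2-\eta$, as required.

Consider the function
\[
h(x,q)=\log\frac{1+\gamma/x}{q(1-q)}.
\]
At $(1/2,1/2)$ we have $h=\log\beta$, $\partial h/\partial q=0$, and $\partial h/\partial x=-4\gamma/(1+2\gamma)<-1$. Since $|I|-|J|\geq1$, Taylor's theorem gives
\[
\sum_{i=1}^N h(x_i,q)\leq N\log\beta-\eta+CN\eta^2
\]
for an absolute constant $C\geq1$. Take $\eta=1/(2CN)$ and apply Proposition \ref{upper}. This proves (2) with $\kappa=1/(4C)$.
\end{proof}

\section{Hardness and slow mixing}

It remains to construct configurations with prescribed facing matchings. Kratochv\'il, Lubiw and Ne\v{s}et\v{r}il \cite{KLN} proved that it is NP-complete to decide whether a drawn graph has a non-crossing perfect matching. We need a bipartite version, so we include a reduction.

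By a \emph{drawing} we mean a drawing of a bipartite multigraph, with classes $L$ and $R$ of equal size, whose edges are simple polygonal arcs with rational corners. Apart from common ends, edges meet only in transversal crossings of two edges, away from corners.

\subsection{From formulas to configurations}

\begin{lemma}\label{sat}
It is NP-hard to decide whether a drawing has a non-crossing perfect matching.
\end{lemma}

\begin{proof}
By \cite{Lich}, 3-SAT is NP-hard for formulas whose variable--clause incidence graph is planar. By repeating literals, we may assume that each clause has three. Draw the incidence graph on a grid of polynomial size.

For a variable $v$, draw a simple closed curve around a thin neighbourhood of its vertex and incident edges. The curve has one finger reaching towards each occurrence of $v$. Subdivide it into an even cycle, with edges labelled $v$ and $\neg v$ alternately. The two perfect matchings of this cycle correspond to the two truth values of $v$: each consists of the edges whose label is true.

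For a clause $l_1\vee l_2\vee l_3$, draw two vertices joined by three parallel edges $e_1,e_2,e_3$, with $e_2$ in the middle. A perfect matching uses exactly one of these edges. Extend the three fingers, keeping them disjoint, as follows.
\begin{itemize}
\item The two sides of the finger of $l_1$ cross $e_1$, in edges labelled $\neg l_1$.
\item The two sides of the finger of $l_3$ cross $e_3$, in edges labelled $\neg l_3$.
\item The two sides of the finger of $l_2$ cross first $e_1$, in edges labelled $l_2$, and then $e_2$, in edges labelled $\neg l_2$.
\end{itemize}
The required labels are obtained by placing one or two vertices between consecutive crossings on each curve.

Fix a truth assignment. The edge $e_1$ crosses no matched edge of a variable exactly when $l_1$ is true and $l_2$ is false. For $e_2$ the condition is that $l_2$ is true, and for $e_3$ it is that $l_3$ is true. Thus one of the three edges is available exactly when the clause is satisfied.
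\end{proof}

Call a drawing \emph{rightward} if every edge is a straight segment whose end in $L$ has the smaller abscissa, no three vertices are collinear, and no two vertices have the same abscissa.

\begin{lemma}\label{straight}
Any drawing can be converted in polynomial time into a rightward drawing, in which each old edge is replaced by a path of odd length. The new crossings correspond to the old ones, and each involves only odd-numbered edges of the two paths.
\end{lemma}

\begin{proof}
Orient the edges from $L$ to $R$. Reroute them in a small disc around each vertex so that all segments at that vertex point to the right. At a crossing, the two outgoing half-edges are adjacent in the cyclic order. We can therefore twist the drawing in a small disc around the crossing so that both crossing segments point to the right. These changes create no crossings and need a bounded number of corners for each half-edge. Perturb the drawing so that no segment is vertical.

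At each corner where an edge keeps its horizontal direction, insert a very short, nearly vertical segment with the opposite horizontal direction. The segments of every edge now point alternately right and left, beginning and ending with right. Declare each corner to be a vertex. Put it in $L$ if both its neighbours lie to its right, and in $R$ otherwise. A final small perturbation gives general position.
\end{proof}

The perfect matchings of the two drawings correspond: an old edge is matched exactly when the odd-numbered edges of its path are. By the lemma, this correspondence preserves the property of being non-crossing.

\begin{lemma}\label{walls}
Given a rightward drawing $H$, one can construct in polynomial time a balanced configuration and a set $Z$ of segments with the following property. The facing matchings are exactly the sets $M\cup Z$, where $M$ is a non-crossing perfect matching of $H$.
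\end{lemma}

\begin{proof}
Make every vertex of $H$ a site. Give it a vertical line, directed upwards for vertices in $L$ and downwards for vertices in $R$. Then $a\in L$ and $b\in R$ face each other exactly when $a$ has the smaller abscissa.

We block every such pair that is not an edge of $H$. For each of these pairs in turn, choose a point $w$ in the interior of the segment $ab$. Choose it off all other lines through two vertices or previously chosen points, and off the vertical lines through those points. For small $t>0$, add the sites
\[
a_w=w-(t^2,t)\quad\text{to } L,\qquad b_w=w+(t^2,t)\quad\text{to } R.
\]
Give $a_w$ the upward vertical line, and give $b_w$ the line with direction $(2t,1)$. Let $Z$ be the set of segments $a_wb_w$.

For small $t$ this is a configuration. The segments of $Z$ are disjoint from each other and from the edges of $H$, and $a_wb_w$ crosses $ab$. All sites of $L$ have upward vertical lines, so no two of them face each other, and the configuration is balanced. The sites $a_w$ and $b_w$ face each other, because $b_w$ has the larger abscissa and
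\[
\det\bigl((2t,1),\,a_w-b_w\bigr)=-2t^2<0.
\]
For small $t$, every other site with smaller abscissa than $b_w$ is behind $b_w$. Hence $a_w$ is the only site of $L$ that faces $b_w$. All the requirements on $t$ are sign conditions on polynomials of bounded degree, so a suitable $t$ can be computed in polynomial time.

It follows that every facing matching contains $Z$. Its other edges do not cross $Z$, so they are edges of $H$. Conversely, $M\cup Z$ is a facing matching for every non-crossing perfect matching $M$ of $H$.
\end{proof}

\subsection{Counting and sampling}

\begin{proof}[Proof of Theorem \ref{thmA}]
By Lemmas \ref{sat}--\ref{walls}, it is NP-hard to decide whether a balanced configuration has a facing matching. Fix an integer $k\geq3$ with $(k-1)/(k+1)>1-\varepsilon$. Given a balanced configuration with $N$ sites, compute its $m$-inflation $P$ for $m=N^k$. It has $n=N^{k+1}$ points.

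By Proposition \ref{gap} with $d=0$, there is an absolute constant $C$ such that
\begin{align*}
|\Omega(P)|&\geq n^{-CN}\beta^n &&\text{if there is a facing matching,}\\
|\Omega(P)|&\leq n^{CN}e^{-\kappa N^{k-1}}\beta^n &&\text{if there is none.}
\end{align*}
The ratio of these bounds is $\exp(\kappa N^{k-1}-2CN\log n)$, which exceeds $4^{n^{1-\varepsilon}}$ for large $N$. An approximation within a factor of $2^{n^{1-\varepsilon}}$ therefore distinguishes the two cases.

Now suppose that there is a sampler as in the theorem. Run it on $P$, and test whether the site graph of its output contains a facing matching. Since the site graph is non-crossing, this is an ordinary bipartite matching problem. If the configuration has no facing matching, the test always fails. If it has one, then by Proposition \ref{gap} all but a fraction $o(1)$ of $\Omega(P)$ passes the test. The output of the sampler then passes with probability at least $1/2-o(1)$. Hence $\mathrm{NP}=\mathrm{RP}$.
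\end{proof}

\subsection{The flip walk}

The \emph{flip walk} is the lazy simple random walk on the flip graph of $\Omega(P)$. This graph is connected and regular, of degree at most $3n$, and each flip removes at most one edge \cite{RSS03,OS}. In particular, the stationary distribution is uniform. The \emph{mixing time} is the least number of steps after which the distribution of the chain, from every initial state, is within total variation distance $1/4$ of uniform.

\begin{proof}[Proof of Theorem \ref{thmB}]
Start with two vertices joined by two edges that cross once, and apply Lemmas \ref{straight} and \ref{walls}. This gives a fixed balanced configuration, with $N_0$ sites say. It has exactly two facing matchings, and an edge $e$ of one crosses an edge $e'$ of the other. Let $P$ be its $m$-inflation, so that $n=N_0m$, and put
\[
X=\{T\in\Omega(P): e\in\Gamma(T)\},\qquad
X'=\{T\in\Omega(P): e'\in\Gamma(T)\}.
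\]
These sets are disjoint, and each has at least $n^{-O(1)}\beta^n$ elements by Proposition \ref{gap}(1). We may assume that $|X|\leq|\Omega(P)|/2$.

Consider a chain with uniform stationary distribution that removes at most $d\geq1$ edges per step. It can leave $X$ only from the set $Y$ of those $T\in X$ whose bundle over $e$ has at most $d$ edges. Deleting that bundle leaves a site graph that contains neither $e$ nor $e'$, and hence no facing matching. By Proposition \ref{gap}(2),
\begin{equation}\label{neck}
\frac{|Y|}{|X|}\leq n^{O(d)}e^{-\kappa n/N_0^2}.
\end{equation}
If $c>0$ is small enough and $d\leq cn/\log n$, the right-hand side is at most $e^{-2cn}$ for large $n$.

Start the chain from the uniform distribution on $X$. By stationarity, every state has probability at most $1/|X|$ at every time. The probability of leaving $X$ within $s$ steps is therefore at most $s|Y|/|X|$. For $s\leq e^{cn}$, the distance from the uniform distribution is thus at least $1/2-e^{-cn}$. By convexity, the same holds from some single initial state. This proves the theorem, the flip walk being the case $d=1$.
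\end{proof}

\begin{remark}
The bound in Theorem \ref{thmB} is best possible up to the value of $c$ for the flip walk. Indeed, an $n$-point set has $2^{O(n)}$ non-crossing graphs \cite{ACNS}, and the lazy walk on a connected regular graph mixes in time polynomial in its number of vertices. Inequality \eqref{neck} with $d=1$ also shows that the graphs of the polytopes of \cite{RSS03} and \cite{OS} can have edge expansion $e^{-\Omega(n)}$.
\end{remark}

\end{document}
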